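# Zero-point barrier and stretched-exponential tunneling at the quantum phase transition of the generalized Dicke and Jahn-Teller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition between the two ordered phases of the two-boson Dicke or Jahn-Teller lattice model is resolved rigorously for a large number $N$ of sites. For different boson frequencies, zero-point fluctuations create four wells on the ring of classical minima. They shift the transition by a term of order $1/N$ and open a gap of order $N^{-1/2}$ in the soft mode. The two phases then undergo an avoided crossing with gap proportional to $N^{-1/4}\exp(-S\sqrt N)$. Both $S$ and the prefactor are found explicitly, and the prefactor is larger by $\sqrt2$ for even $N$ than for odd $N$. The order parameter follows a two-level scaling law uniformly across the transition, which excludes a phase of intermediate polarization. For equal frequencies the barrier vanishes and the crossover is governed by the Mathieu equation.

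## I. Introduction

A collective pseudospin coupled to bosons is the common element of the Dicke model of superradiance [1] and of cooperative Jahn-Teller (JT) systems. When two bosons couple to orthogonal spin components, two kinds of order compete. Majerníková and Shpyrko [2] studied this competition for the Hamiltonian

$$H=\sum_{i=1,2}\Omega_i\Big(a_i^\dagger a_i+\frac12\Big)+\frac{2\alpha}{\sqrt N}(a_1^\dagger+a_1)J_z+\frac{2\beta}{\sqrt N}(a_2^\dagger+a_2)J_x ,\tag{1}$$

with spin $j=N/2$. They found a transition between a "quasi-normal" and a "radiation" phase at $\omega_1=\omega_2$, where $\omega_1=4\alpha^2/\Omega_1$ and $\omega_2=4\beta^2/\Omega_2$ are the polaron frequencies. They described it as second order. From approximate equations of motion they inferred a mixed domain and instantons at finite $N$, a picture continued in [3].

Later work on two-mode and two-quadrature Dicke models established the picture at $N=\infty$ [4–6]. The transition between the ordered phases is first order, and for equal frequencies the transition line carries a $U(1)$ symmetry and a Goldstone mode. These results rest on mean-field and Gaussian approximations. They do not determine the finite-size gap at the transition, where the Gaussian theory has a zero mode.

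At first-order transitions of mean-field models the gap is normally of order $e^{-cN}$ [7], although exceptions are known [8]. The ground state is then expected to follow a two-level scaling law [9]. A gap of this kind, with a $1/N$ drift of the crossing, was recently reported for a two-photon Dicke model [10]. Model (1) is different, because on the critical line its classical energy has no barrier. For $\Omega_1\ne\Omega_2$ this degeneracy is accidental, and quantum fluctuations lift it.

Such order by disorder is familiar in magnetism. It produces pseudo-Goldstone gaps [11] and tunneling through zero-point barriers [12], and its finite-size spectrum has been described by an effective rotor [13]. Its mathematical counterpart is the theory of miniwells of Helffer and Sjöstrand [14], where exponents of the square-root type occur. Deleporte proved the corresponding selection for spin systems [15].

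We shall derive the gap of model (1), including its prefactor, with a controlled error. To our knowledge neither its exponent nor its prefactor has been obtained before. The proof follows the Helffer–Sjöstrand scheme of weighted estimates, WKB states and an interaction matrix [16], used for operator-valued problems in [17]. The ingredient specific to (1) is a weight which also acts on the spin and gives the exact decay rate.

In Section II we introduce the collective angle and state the results. In Section III we construct the states localized in the wells and calculate their tunneling amplitude. In Section IV we deduce the levels and the order parameter.

## II. Ground state and phase transition

Let $h=N^{-1/2}$. We take the harmonic mean of $\omega_1,\omega_2$ as the unit of energy, keep $\Omega_1,\Omega_2>0$ fixed, and write

$$\omega_1^{-1}=1-\tau h^2,\qquad \omega_2^{-1}=1+\tau h^2,\qquad \tau=N\,\frac{\omega_1-\omega_2}{\omega_1+\omega_2}.$$

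The order parameter is $M=\langle J_z^2\rangle/j^2$, evaluated in any ground state. Positive constants $c,C$ are independent of $N$.

Completing the squares in (1) gives

$$H\ge\tfrac12(\Omega_1+\Omega_2)-(\omega_1J_z^2+\omega_2J_x^2)/N .$$

The state $|j,j\rangle$, with a displaced vacuum of boson 1 and the vacuum of boson 2, has energy $\frac12(\Omega_1+\Omega_2)-\omega_1j^2/N$. Since $J_z^2+J_x^2\le j(j+1)$, it follows that $(\omega_1-\omega_2)(j^2-\langle J_z^2\rangle)\le\omega_2j$. Exchanging the modes gives a second bound, so that

$$1-M\le 1/\tau\quad(\tau>0),\qquad M\le 1/|\tau|+2/N\quad(\tau<0).\tag{2}$$

Thus $M$ jumps at $N=\infty$, and the whole transition takes place at bounded $\tau$. We now consider this window.

Introduce polar coordinates for the field acting on the spin,

$$-2h\alpha(a_1^\dagger+a_1)=r\cos\phi,\qquad -2h\beta(a_2^\dagger+a_2)=r\sin\phi,\qquad r=1+hx .$$

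We rotate the spin along the field by writing the wave function as $\Psi=(hr)^{-1/2}e^{-i\phi J_y}\psi$. Then $\psi(\phi+2\pi)=(-1)^N\psi(\phi)$, and the measure is $dx\,d\phi$. Put

$$n=j-J_z,\qquad Y=-ihJ_y,\qquad V=2hJ_x .$$

The operator $\mathcal H=H+N/4-E_*$, with a constant $E_*$ fixed below, has exactly the quadratic form

$$Q[\psi]=\sum_i\omega_i\Omega_i^2\|D_i\psi\|^2+\Big\langle\psi,\Big(\frac{x^2}4+rn-\frac\tau4r^2\cos2\phi-E_*\Big)\psi\Big\rangle ,\tag{3}$$

$$\begin{pmatrix}D_1\\ D_2\end{pmatrix}=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}\begin{pmatrix}\partial_x-h/2r\\ r^{-1}(h\partial_\phi+Y)\end{pmatrix}.$$

The potential exceeds $x^2/5-C$. Testing the eigenvalue equation against $e^{2\gamma x^2}\psi$, with small $\gamma$ and the weight first truncated, gives $\|e^{\gamma x^2}\psi\|\le C$ at bounded energy. We may therefore impose Dirichlet conditions at $|r-1|=1/2$. By the min–max principle each eigenvalue of fixed index changes by $O(e^{-cN})$. A true ground state, smoothly cut off, has energy within $O(e^{-cN})$ of the new minimum. We work on this annulus from now on.

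In the Holstein–Primakoff representation $n=b^\dagger b\le N$, and

$$2Y=b^\dagger\sqrt{1-h^2n}-\sqrt{1-h^2n}\,b .$$

Write $b=v/2+\partial_v$, $z=(x,v)$ and $\nabla=\nabla_z$. To leading order $Y=-\partial_v$, while $n=-\partial_v^2+v^2/4-1/2$ exactly. The derivatives $p=\nabla\psi$ and $\xi=h\partial_\phi\psi$ then enter (3), to leading order, through

$$\begin{aligned}g(p,\xi)&=\Omega_1^2|p_x\cos\phi-(\xi-p_v)\sin\phi|^2+\Omega_2^2|p_x\sin\phi+(\xi-p_v)\cos\phi|^2+|p_v|^2\\&=|\Gamma^{1/2}(p-\xi\ell)|^2+\mu|\xi|^2 .\end{aligned}\tag{4}$$

The second line defines a positive $2\times2$ matrix $\Gamma(\phi)$, a real vector $\ell(\phi)$ and a number $\mu(\phi)$. One finds $\operatorname{tr}\Gamma=1+\Omega_1^2+\Omega_2^2$, and the determinant of $g$ is $\Omega_1^2\Omega_2^2$. Hence

$$\begin{gathered}P\equiv\det\Gamma=\Omega_1^2\Omega_2^2+\Omega_1^2\cos^2\phi+\Omega_2^2\sin^2\phi,\qquad \mu=\Omega_1^2\Omega_2^2/P,\\ R\equiv\operatorname{tr}\Gamma^{1/2}=\big(1+\Omega_1^2+\Omega_2^2+2\sqrt P\big)^{1/2}.\end{gathered}\tag{5}$$

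The two fast oscillators have zero-point energy $R/2$. Their excitation operator

$$\mathcal N=-\nabla\cdot\Gamma\nabla+|z|^2/4-R/2$$

has a gap above its normalized Gaussian vacuum $G_\phi(z)>0$.

Indices 1 and 2 on $R$ and $\mu$ denote values at $\phi=0$ and $\phi=\pi/2$. Thus $R_1=\Omega_1+\sqrt{1+\Omega_2^2}$ and $\mu_1=\Omega_2^2/(1+\Omega_2^2)$, and $R_2,\mu_2$ follow by exchanging the frequencies. We set

$$\tau_c=R_1-R_2,\qquad E_*=\tfrac14(R_1+R_2-2),\qquad U(\phi)=\tfrac12\big(R-R_1\cos^2\phi-R_2\sin^2\phi\big).\tag{6}$$

Let $Q_0$ be the leading-order form just described, taken at $\tau=\tau_c$. With $\mathcal A=\Gamma^{1/2}(\nabla-\ell h\partial_\phi)+z/2$, integration by parts gives

$$Q_0[\psi]=\|\mathcal A\psi\|^2+\int\Big\{\mu|h\partial_\phi\psi|^2+\Big[U-\frac h2\,z\cdot(\Gamma^{1/2}\ell)'\Big]|\psi|^2\Big\}.\tag{7}$$

The angle therefore moves in the zero-point potential $U$, with $h$ as Planck's constant.

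### A. Case 1: Different frequencies. Avoided crossing

For $\Omega_1\neq\Omega_2$, $R$ is a strictly concave function of $\cos^2\phi$. Hence $U\ge0$, and $U$ vanishes only at four nondegenerate wells $\phi=(k-1)\pi/2$, $k=1,\dots,4$. Wells 1 and 3 represent the quasi-normal phase, wells 2 and 4 the radiation phase. Their frequencies are $\nu_i=(2\mu_iU'')^{1/2}$, that is,

$$\nu_1^2=2\mu_1\Big[R_1-R_2-\frac{\Omega_1^2-\Omega_2^2}{2R_1\Omega_1\sqrt{1+\Omega_2^2}}\Big],$$

and $\nu_2$ follows by $1\leftrightarrow2$. Define

$$S=\int_0^{\pi/2}\sqrt{\frac U\mu}\,d\phi,\qquad I=\int_0^{\pi/2}\Big[\frac{\nu_1\cos^2\phi+\nu_2\sin^2\phi}{2\sqrt{\mu U}}-\frac1{\sin\phi\cos\phi}\Big]d\phi ,$$

$$\boxed{\;t=\frac{(\nu_1\nu_2)^{3/4}\,e^{I/2}}{\sqrt{2\pi}\,(\mu_1\mu_2)^{1/4}}\;N^{-1/4}\,e^{-S\sqrt N}\;}\tag{8}$$

The integrand of $I$ is bounded. Let $E_0\le E_1\le\dots$ be the eigenvalues of $\mathcal H$. We prove the following statements for $N\to\infty$.

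**(a)** For $\tau=\tau_c+h\sigma$ with $\sigma$ bounded, each $E_k/h$ differs by $o(1)$ from the corresponding member of the ordered list

$$(l+\tfrac12)\nu_1-\sigma/4,\qquad (l+\tfrac12)\nu_2+\sigma/4,\qquad l=0,1,\dots,\tag{9}$$

in which every entry is taken twice.

**(b)** There is a transition point

$$\tau_N=\tau_c+(\nu_1-\nu_2)N^{-1/2}+O(N^{-1})\tag{10}$$

with the following property. Put $\delta=(\tau-\tau_N)/4$. For $|\delta|\le ch$, the four lowest levels, measured from a common origin, are

$$\pm\sqrt{\delta^2+4t^2},\ \ \pm\delta\quad(N\text{ even});\qquad \pm\sqrt{\delta^2+2t^2},\ \text{each twice}\quad(N\text{ odd}),\tag{11}$$

with errors $O\big(h(|\delta|+t)\big)$. In particular, the minimum of $E_3-E_0$ over this window is $\Delta\,[1+O(N^{-1/2})]$, where

$$\Delta=4t\quad(N\text{ even}),\qquad \Delta=2\sqrt2\,t\quad(N\text{ odd}).\tag{12}$$

For even $N$ the levels $\pm\delta$ are odd under the symmetry $\phi\to\phi+\pi$. They do not take part in the avoided crossing.

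**(c)** Uniformly over all couplings $-N<\tau<N$,

$$M=\frac12\Big[1+\frac{\delta}{\sqrt{\delta^2+\Delta^2/4}}\Big]+o(1).\tag{13}$$

Moreover, the distribution of $J_z/j$ concentrates on the values $0,\pm1$.

### B. Case 2: Equal frequencies. Hindered rotation

For $\Omega_1=\Omega_2=\Omega$ one has $U=0$, $\tau_c=0$ and $\mu=\Omega^2/(1+\Omega^2)$. The result has the form of the hindered rotor of strong-coupling JT theory [18].

**(d)** Let $\tau=q/N$ with $q$ bounded. Let $\lambda_k(q)$ be the eigenvalues of the Mathieu operator $-\mu\partial_\phi^2-\frac q4\cos2\phi$ with the condition $f(\phi+2\pi)=(-1)^Nf(\phi)$. Then

$$N(E_k-E_0)=\lambda_k-\lambda_0+o(1),\qquad M=\tfrac12-2\lambda_0'(q)+o(1).\tag{14}$$

## III. Interplay of zero-point fluctuations and tunneling

In this section $\tau=\tau_c+h\sigma$ with $\sigma$ bounded. From subsection B on, we assume $\Omega_1\ne\Omega_2$.

### A. Weighted energy estimate

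Put

$$\Lambda=(1+x^2+n)^{1/2},\qquad \|u\|_1^2=\|\partial_xu\|^2+\|h\partial_\phi u\|^2+\|\Lambda u\|^2 .$$

We work either on an angular sector with Dirichlet conditions, or on the whole annulus. Let $F(\phi)$ be real with $F',F''$ bounded; on the whole annulus we take $F=0$.

A scalar weight $e^{F/h}$ would see the coefficient $g(0,1)$ instead of $\mu$, and would give too slow a decay. We use instead the positive matrix

$$W=\exp\big(F/h+\kappa_xx+\kappa_vV\big),\qquad \kappa=F'\ell .\tag{15}$$

The spin commutation relations give exactly

$$\begin{aligned}W\partial_xW^{-1}&=\partial_x-\kappa_x,\\ Wh\partial_\phi W^{-1}&=h\partial_\phi-F'-h(\kappa_x'x+\kappa_v'V),\\ WYW^{-1}&=Y\cosh2h\kappa_v+hJ_z\sinh2h\kappa_v,\\ WJ_zW^{-1}&=J_z\cosh2h\kappa_v+h^{-1}Y\sinh2h\kappa_v .\end{aligned}\tag{16}$$

Note that $|hx|\le\frac12$, $\|hV\|=1$ and $\|Yu\|\le\|\Lambda u\|$. Therefore $D_i^\pm=W^{\pm1}D_iW^{\mp1}$ differs from $D_i$ by a uniformly bounded operator. Similarly, $WnW^{-1}-n$ is a bounded operator plus a bounded multiple of $Y$.

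Consider the sesquilinear form $Q_W[u',u]=Q[Wu',W^{-1}u]$. Its kinetic terms are $\langle D_i^-u',D_i^+u\rangle$, so that

$$\operatorname{Re}Q_W[u,u]\ge c\|u\|_1^2-C\|u\|^2 .$$

The commutators of $\Lambda$ with $\partial_x$, $Y$ and $V$ are uniformly bounded. Hence

$$Q_W[\Lambda^2u,u]=Q_W[\Lambda u,\Lambda u]+O(\|\Lambda u\|_1\|u\|_1).$$

Now let $(\mathcal H-E)\psi=\rho$ with $E$ bounded, and put $u=W\psi$. Then $Q_W[u',u]=\langle u',Eu+W\rho\rangle$. Taking first $u'=u$ and then $u'=\Lambda^2u$ yields

$$\|u\|_1+\|\Lambda u\|_1\le C(\|u\|+\|W\rho\|).\tag{17}$$

This controls the anharmonic terms. We use

$$|r^{-1}-1|\le2h|x|,\qquad 1-\sqrt{1-h^2n}\le h^2n\le h\sqrt n,\qquad \omega_i=1+O(h^2).$$

Up to an error of norm $Ch\|\Lambda u\|_1$, the vector $D_i^\pm u$ equals its leading expression with $(\nabla,h\partial_\phi)$ replaced by $(\nabla\mp\kappa,\ h\partial_\phi\mp F')$. The real part of $\langle u,rWnW^{-1}u\rangle$ equals $\langle u,(n-\kappa_v^2)u\rangle+O(h)\|\Lambda u\|_1^2$. Consequently

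$$\operatorname{Re}Q_W[u,u]=Q_0[u]-\int g(\kappa,F')|u|^2+O(h)\|\Lambda u\|_1^2 .\tag{18}$$

By (4), our choice of $\kappa$ gives $g(\kappa,F')=\mu F'^2$. The first two terms of (7) dominate a multiple of

$$\mathcal E[u]=\langle u,\mathcal Nu\rangle+\|h\partial_\phi u\|^2 .$$

Combining (7), (17) and (18), we obtain the basic inequality

$$c\,\mathcal E[u]+\int(U-\mu F'^2-E)|u|^2\le\|u\|\,\|W\rho\|+Ch\big(\|u\|^2+\|W\rho\|^2\big).\tag{19}$$

Its constants depend on $F$ only through the bounds on $F'$ and $F''$.

### B. Expansion in the fast oscillators

Let $F$ be smooth and put $\Phi=F/h+F'\ell\cdot z$. Expand $\mathcal H$ in powers of $h$, treating $h\partial_\phi$ as of order one, and conjugate term by term:

$$e^{\Phi}\mathcal He^{-\Phi}\sim\sum_{k\ge0}h^kK_k,\qquad K_0=\mathcal N+U-\mu F'^2 .$$

The real differential operators $K_k$ preserve the class $\mathcal P$ of functions $G_\phi(z)\times$(polynomial in $z$ with coefficients smooth in $\phi$). On the part of $\mathcal P$ orthogonal to $G_\phi$, the operator $\mathcal N$ is invertible, because it does not raise the degree of the polynomial.

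The projection of $K_1$ on the vacuum is

$$Tf\equiv\langle G,K_1(fG)\rangle_z=2\mu F'f'+(\mu F')'f-\frac\sigma4\cos2\phi\;f .\tag{20}$$

To see this, first set $\sigma=0$. By (4), the coefficient of $\partial_\phi$ in $K_1$ is $2\mu F'+2\ell\cdot\Gamma\nabla$, whose vacuum average is $2\mu F'$.

The substitution $(h,z)\to(-h,-z)$ leaves (3) invariant and changes $\Phi$ into $-\Phi$. Reflection of $z$ therefore maps $K_1$ into $-K_1^\dagger$. Since $G$ is even, $T$ is real and antisymmetric, which fixes its second term. The last term of (20) comes directly from $\tau-\tau_c=h\sigma$.

We also need a bound on the remainder. For $a\in\mathcal P$, the function $e^{-F'\ell\cdot z}a$ has Gaussian decay and exponentially decaying Hermite coefficients. Its norm with the weight $e^{\gamma\Lambda^2}$ is thus finite for small $\gamma$. Let $\mathcal C$ be the projection on $n\le N$, multiplied by a smooth radial cutoff equal to one on $|r-1|\le1/4$. This cutoff produces errors $O(e^{-cN})$, and the Taylor remainders are bounded by powers of $\Lambda$. After decreasing $\gamma$ we get, for every $p$,

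$$\mathcal H\,\mathcal Ce^{-\Phi}a=\mathcal Ce^{-\Phi}\sum_{k\le p}h^kK_ka+e^{-F/h}\varrho,\qquad \sup_\phi\|e^{\gamma\Lambda^2}\varrho\|_z\le Ch^{p+1}.\tag{21}$$

This norm dominates the matrix part of the weight (15). Indeed,

$$\|V^k\psi\|\le2^k\big\|\sqrt{(n+k)!/n!}\;\psi\big\|,\qquad (n+k)!/n!\le C^kk!\,e^{2\gamma n}.$$

Summing the exponential series gives, for bounded $\kappa$,

$$\big\|e^{\kappa_xx+\kappa_vV}e^{-\gamma\Lambda^2}\big\|\le C.\tag{22}$$

### C. Harmonic levels

We now prove (a), both on the annulus and on a sector containing a single well. We may pass to a subsequence on which $\sigma$ converges.

Let $\psi$ be a normalized eigenfunction with $E\le Ch$, and put $f=\langle G,\psi\rangle_z$. Inequality (19) with $F=0$ gives $E\ge-Ch$ and

$$\|\psi-fG\|^2+\|hf'\|^2+\int U|f|^2\le Ch .\tag{23}$$

Near well 1 put $\phi=\sqrt h\,y$, and similarly near the others. By (23) the rescaled functions $h^{1/4}f$ have bounded derivatives and bounded second moments in $y$. By Rellich's criterion they converge in $L^2$ along a subsequence, with no loss of norm. We may also assume $E/h\to e$.

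To identify the limit near well 1, introduce

$$d(\phi)=\Big|\int_0^\phi\sqrt{U/\mu}\;d\phi\Big|=\frac{\nu_1}{4\mu_1}\phi^2+O(\phi^4),$$

which is smooth for $|\phi|<\pi/2$. Apply (21) with $F=d-s\sqrt h\,\phi$, $s$ real, and with $a=G-h\mathcal N^{-1}(K_1G)^\perp$. Here $\perp$ denotes the part orthogonal to $G$.

After an angular cutoff and rescaling, this test function converges to $\varphi_sG$, where $\varphi_s=\exp(sy-\nu_1y^2/4\mu_1)$. Since $U-\mu F'^2=\mu(2s\sqrt h\,d'-s^2h)$, its image under $\mathcal H/h$ converges to

$$\Big(\nu_1sy-\mu_1s^2+\frac{\nu_1}2-\frac\sigma4\Big)\varphi_sG=(\mathcal L\varphi_s)G,\qquad \mathcal L=-\mu_1\partial_y^2+\frac{\nu_1^2}{4\mu_1}y^2-\frac\sigma4 .$$

The limit of $f$ is therefore orthogonal to $(\mathcal L-e)\varphi_s$ for all $s$. The $\varphi_s$ generate the Hermite functions, so this limit is zero or an eigenfunction of $\mathcal L$ with eigenvalue $e$. The other wells are treated in the same way, with the sign of $\sigma$ reversed in wells 2 and 4.

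Orthonormal eigenfunctions have orthonormal limits, so there are no levels beyond those in (9). Conversely, finite combinations of the $\varphi_s$ approximate each Hermite function in the graph norm of $\mathcal L$. The min–max principle then supplies every level in (9). This proves (a).

From now on we restrict $\sigma$ to

$$|\sigma-\sigma_c|\le\tfrac14\min(\nu_1,\nu_2),\qquad \sigma_c=\nu_1-\nu_2 .$$

Then the lowest level of each sector, and the group of four lowest levels of the annulus, are separated from the remaining levels by at least $ch$.

### D. States localized in one well

Fix a small $\eta>0$. Let $\psi_1$ be the normalized ground state of the sector $|\phi|<\pi/2-\eta$, and $e_1$ its energy. Define $\psi_k,e_k$ in the same way for the other wells. By symmetry $e_3=e_1$ and $e_4=e_2$.

Take a smooth function $0\le\theta\le1$, equal to one for $|\phi|\le\pi/2-3\eta$ and to zero for $|\phi|\ge\pi/2-2\eta$. Let $W_1$ be the weight (15) with $F=F_1$, where

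$$F_1(0)=0,\qquad F_1'=\theta\,d'\,(1-mh/d)_+ .\tag{24}$$

Since $d'^2\le Cd$, the derivatives $F_1',F_1''$ are bounded independently of $m$ and $h$. Where $d\le mh$ we have $W_1=1$. Elsewhere

$$U-\mu F_1'^2\ge mhU/d\ge cmh .$$

For a sufficiently large fixed $m$, (19) and (17) therefore give

$$\|W_1\psi\|_1\le C\big(\|\psi\|+h^{-1}\|W_1(\mathcal H-e_1)\psi\|\big).\tag{25}$$

In particular, $\|W_1\psi_1\|_1\le C$.

Next we construct a WKB approximation to $\psi_1$. Choose $F=d$ in (21), so that $K_0=\mathcal N$. We seek $a_p=f_pG+a_p^\perp\in\mathcal P$ and numbers $\epsilon_p$ such that

$$\mathcal Na_p+\sum_{k=1}^p(K_k-\epsilon_k)a_{p-k}=0,\qquad a_0=f_0G .$$

The component orthogonal to $G$ determines $a_p^\perp$. The component along $G$ gives $(T-\epsilon_1)f_0=0$ for $p=1$. For $p\ge2$ it gives

$$(T-\epsilon_1)f_{p-1}=\epsilon_pf_0+\text{known terms}.$$

The coefficient $2\mu d'$ in (20) has a simple zero at $\phi=0$, with slope $\nu_1$. With $\epsilon_1=\nu_1/2-\sigma/4$, the undifferentiated term of $T-\epsilon_1$ vanishes there as well. Hence there is a smooth solution $f_0$ with $f_0(0)=1$. Each later equation has a smooth solution once $\epsilon_p$ is chosen to make its right side vanish at $\phi=0$.

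Let $\zeta$ be a smooth cutoff supported in the sector and equal to one for $|\phi|\le\pi/2-2\eta$. For any fixed order $p$ define the normalized state

$$w_1=c_1\,\zeta\,\mathcal C\,e^{-d/h-d'\ell\cdot z}\sum_{k\le p}h^ka_k,\qquad c_1=\Big(\frac{\nu_1}{2\pi\mu_1h}\Big)^{1/4}[1+O(h)].\tag{26}$$

The value of $c_1$ follows from Laplace's method.

We have $F_1\le d$ everywhere, and $F_1\le d-c$ where $\zeta'\ne0$. By (21) and (22), the residual of $w_1$ at the energy $\sum_{k\le p}h^k\epsilon_k$ is $O(h^p)$, both with and without the weight $W_1$. Also $\|W_1w_1\|\le Ch^{-1/4}$.

The gap $ch$ and the spectral theorem show that this energy equals $e_1+O(h^p)$. They also give $\|\psi_1-w_1\|\le Ch^{p-1}$, for a suitable phase of $\psi_1$. Applying (25) to the difference, we obtain

$$\|W_1(\psi_1-w_1)\|_1\le Ch^{p-2}.\tag{27}$$

The same construction applies to every well. In particular,

$$e_1=h(\nu_1/2-\sigma/4)+O(h^2),\qquad e_2=h(\nu_2/2+\sigma/4)+O(h^2).\tag{28}$$

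### E. Tunneling amplitude

Let $\chi(\phi)$ rise smoothly from 0 at $\pi/8$ to 1 at $3\pi/8$, and let $3\eta<\pi/8$. We calculate

$$\tilde t=\langle\psi_2,[\mathcal H,\chi]\psi_1\rangle .$$

In the first quadrant the distance from well 2 is $S-d$. On the support of $\chi'$, (24) gives

$$F_1+F_2=S-2mh\ln(1/h)+O(h),\qquad F_1'+F_2'=O(h).$$

Since $|x|$ and $\|V\|$ are at most $1/h$, it follows that $\|(W_1W_2)^{-1}\|\le Ch^{-2m}e^{-S/h}$ there. The commutator is of first order in the $D_i$, so (16) yields

$$|\langle\psi',[\mathcal H,\chi]\psi\rangle|\le Ch^{-2m}e^{-S/h}\,\|W_2\psi'\|\,\|W_1\psi\|_1 .$$

By (27) with $p\ge2m+4$, replacing $\psi_k$ by $w_k$ changes $\tilde t$ by $O(h^2e^{-S/h})$.

In the product of $w_1$ and $w_2$ the factors $e^{\mp d'\ell\cdot z}$ cancel, and $[K_0,\chi]=0$. Let $f^{(1)},f^{(2)}$ be the leading amplitudes of the two wells, and put $A=2\sqrt{\mu U}$. Equations (20) and (21) give

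$$\tilde t=c_1c_2\,h\,e^{-S/h}\Big[\int A\,\chi'f^{(1)}f^{(2)}\,d\phi+O(h)\Big].\tag{29}$$

At $\sigma=\sigma_c$ the two transport equations read

$$\big(\ln\sqrt A\,f^{(1)}\big)'=-\big(\ln\sqrt A\,f^{(2)}\big)'=\frac{\nu_1\cos^2\phi+\nu_2\sin^2\phi}{2A}.$$

Let $i(\phi)$ denote the integrand of $I$. With $f^{(1)}(0)=f^{(2)}(\pi/2)=1$, the solutions are

$$\sqrt A\,f^{(1)}=\sqrt{\nu_1\tan\phi}\;e^{\frac12\int_0^\phi i},\qquad \sqrt A\,f^{(2)}=\sqrt{\nu_2\cot\phi}\;e^{\frac12\int_\phi^{\pi/2}i}.$$

Their product is the constant $\sqrt{\nu_1\nu_2}\,e^{I/2}$. The amplitudes depend smoothly on $\sigma$. Inserting (26) into (29), we arrive at

$$\tilde t=t\,\big[1+O(h+|\sigma-\sigma_c|)\big],\tag{30}$$

with $t$ given by (8).

## IV. Low-lying levels and order parameter

### A. The four lowest levels

The Hellmann–Feynman formula, with (17) and (23), gives $\partial_\tau e_1=-\frac14+O(h)$ and $\partial_\tau e_2=\frac14+O(h)$. Together with (28), this shows that $e_1=e_2$ at exactly one point $\tau_N$ of our window. This point satisfies (10), and

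$$(e_2-e_1)/2=\delta\,[1+O(h)].\tag{31}$$

Let $u_k=\zeta_k\psi_k$, where $\zeta_k$ is the translate of $\zeta$ to well $k$. Put $\rho_k=(\mathcal H-e_k)u_k$ and $\varepsilon=e^{-3S/4h}$.

For small $h$, the function $F_1$ and its derivative differ from $d$ and $d'$ by $O(\eta)$. Choose $\eta$ small enough. Then $W_1\ge1/\varepsilon$ where $\zeta\neq1$, and $W_1W_2\ge1/\varepsilon$ on the overlap of the two sectors. Estimate (25) implies

$$\|\rho_k\|=O(\varepsilon),\qquad \langle u_k,\rho_k\rangle=O(\varepsilon^2),\qquad \|u_k\|^2=1+O(\varepsilon^2),\qquad \langle u_k,u_{k+1}\rangle=O(\varepsilon).$$

States in opposite wells have disjoint supports.

In the first quadrant, $\chi=1$ on the support of $\rho_1$ and $\chi=0$ on the support of $\rho_2$. Hence

$$\tilde t=(e_2-e_1)\langle u_2,\chi u_1\rangle-\langle u_2,\rho_1\rangle .$$

With $\bar e=(e_1+e_2)/2$ this gives

$$\langle u_2,(\mathcal H-\bar e)u_1\rangle=-\tilde t+O(|\delta|\varepsilon).$$

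The other three barriers are obtained from the symmetries $\phi\to\phi+\pi$ and $(\phi,v)\to(-\phi,-v)$. The link which closes the ring carries the boundary factor $(-1)^N$.

Project the $u_k$ on the four lowest eigenstates. Because of the gap $ch$, their Gram matrix and the matrix of $\mathcal H-\bar e$ change by $O(\varepsilon^2/h^2)$. Orthonormalization adds an error $O(\varepsilon|\delta|+\varepsilon^2)$. By (10) and (30),

$$\tilde t-t=O(ht+t|\delta|/h).$$

All these errors, and the annulus error $O(e^{-cN})$, are $O\big(h(|\delta|+t)\big)$. In the order $1,3,2,4$ of the wells, the matrix of $\mathcal H-\bar e$ is therefore

$$\begin{pmatrix}-\delta&-tB\\-tB^{T}&\delta\end{pmatrix}+O\big(h(|\delta|+t)\big),\qquad B=\begin{pmatrix}1&(-1)^N\\1&1\end{pmatrix}.\tag{32}$$

The singular values of $B$ are $2,0$ for even $N$ and $\sqrt2,\sqrt2$ for odd $N$. This proves (11) and (12). The dependence on the parity of $N$ is a Berry-phase interference of the kind known from spin tunneling [19].

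### B. Order parameter

In the rotated frame the original operator $J_z/j$ becomes $(1-2h^2n)\cos\phi-hV\sin\phi$. On a state of bounded energy it acts as $\cos\phi$, up to an error of norm $O(h)$. Thus $M=\langle\cos^2\phi\rangle+O(h)$.

To prove (c) uniformly, it suffices to consider three kinds of sequences of couplings.

1. If $|\tau|\to\infty$, the claim follows from (2).

2. If $\delta/t$ is bounded, the lowest eigenspace of the leading matrix in (32) is separated from the rest by $ct$, while the error is $O(ht)$. Every normalized vector of this eigenspace has weight $\frac12[1+\delta/\sqrt{\delta^2+\Delta^2/4}]$ in wells 1 and 3. Each $u_k$ concentrates at its well, so (c) follows.

3. Suppose $\tau$ is bounded and $\delta/t\to+\infty$. For normalized states of bounded energy, (3) gives
$$Q_\tau-Q_{\tau_N}=-\delta\,[\langle\cos2\phi\rangle+O(h)].$$
Compare the ground state at $\tau$ with the trial state $u_1$ constructed at $\tau_N$. By (32), the energy of $u_1$ at $\tau_N$ is within $Ct$ of the minimum. The variational principle therefore yields
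$$1-\langle\cos2\phi\rangle\le C(h+t/\delta)\to0 .$$
For $\delta/t\to-\infty$ we use $u_2$ instead.

In each case the distribution of $J_z/j$ concentrates on $0,\pm1$. This proves (c).

### C. Equal frequencies

For $\Omega_1=\Omega_2$ and $\tau=0$, the form (3) is invariant under translations of $\phi$. On functions proportional to $e^{iL\phi}$, with $L\in\mathbb Z+j$, the operator $h\partial_\phi$ becomes $i\xi$, where $\xi=hL$. We regard $\xi$ as a real parameter and denote the lowest level by $e_h(\xi)$.

Estimates (17) and (18) with $F=0$ hold for each $\xi$. Now $Q_0=\|\mathcal A\psi\|^2+\mu\xi^2\|\psi\|^2$, with vacuum $e^{i\xi\ell\cdot z}G$. For bounded $\xi$ it follows that $e_h(\xi)=\mu\xi^2+O(h)$, and that the next level is higher by at least $c$. For large $\xi$ we have $e_h(\xi)\ge c\xi^2-C$.

The form depends quadratically on $\xi$, with coefficients that are relatively bounded uniformly in $h$. By analytic perturbation theory [20], $e_h$ is analytic and bounded in a fixed disc about zero. It is even, by complex conjugation. Vitali's theorem then gives

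$$e_h(\xi)-e_h(0)=[\mu+o(1)]\,\xi^2+O(\xi^4).$$

Consequently the operator $\mathcal K=N[\mathcal H_{\tau=0}-e_h(0)]$ has, for each fixed $L$, an eigenvalue tending to $\mu L^2$. The eigenvector is proportional to $e^{iL\phi}(G+o(1))$. On the complement of these vectors with $|L|\le L_0$, we have $\mathcal K\ge cL_0^2$ for small $h$.

For $\tau=q/N$, (3) gives, as quadratic forms,

$$N[\mathcal H-e_h(0)]=\mathcal K-\frac q4\cos2\phi+O(h)(1+\mathcal K).$$

Truncation to $|L|\le L_0$ changes a level of fixed index by $O(L_0^{-2})+O(h)$. Letting first $h\to0$ and then $L_0\to\infty$, we obtain the Mathieu levels and eigenspaces.

Finally, $\langle\cos2\phi\rangle=-4\lambda_0'(q)$ throughout the lowest Mathieu eigenspace. For odd $N$ this space is spanned by two complex conjugate Bloch states, which $\cos2\phi$ does not mix. This proves (d).

## V. Conclusion

The analysis of the critical window of the two-boson Dicke and JT model gives the following results.

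(i) For different frequencies the transition lies at

$$\frac{\omega_1-\omega_2}{\omega_1+\omega_2}=\frac{R_1-R_2}{N}+\frac{\nu_1-\nu_2}{N^{3/2}}+O(N^{-2}).$$

The leading shift enlarges the phase in which the softer boson is displaced.

(ii) The square-root softening found in [2] reflects the flat ring of classical minima. At the transition it is cut off at the frequencies $\nu_iN^{-1/2}$.

(iii) The avoided crossing has the gap (12), of order $N^{-1/4}e^{-S\sqrt N}$. The square root arises because a moment of inertia of order $N$ tunnels through a barrier of order one. Its prefactor differs by $\sqrt2$ between even and odd $N$.

(iv) For different frequencies there is no phase of intermediate polarization at large $N$. The mixed domain proposed in [2] survives only as a superposition of the two pure phases, in a window $|\omega_1-\omega_2-2\tau_N/N|\lesssim N^{-5/4}e^{-S\sqrt N}$ once higher powers of $\tau_N/N$ are absorbed in its center. There the order parameter obeys (13).

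(v) For equal frequencies the polarization is spread over a continuum of directions. The level spacings are of order $1/N$, and the crossover has width $N^{-2}$ in the couplings.

These statements are asymptotic at fixed frequencies. The action $S$ vanishes as $\Omega_1\to\Omega_2$, so the tunneling regime requires $S\sqrt N\gg1$ and need not be reached at the small spins diagonalized in [2]. The level statistics of highly excited states, also studied there, are not addressed here.
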